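\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\ee}{\mathrm e}
\newcommand{\bfe}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Random Green's functions and optimal Hardy weights]{Smooth laws for random Green's functions and\\ sharp lower bounds on optimal Hardy weights}
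\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider i.i.d.\ elliptic coefficients on $\Z^d$, $d\geq3$, with an arbitrary non-constant law, for instance a two-valued one. We prove that the Green's function, its gradient and the effective resistances have $C^\infty$ probability densities. For the rescaled gradient the bounds are uniform in the distance to the pole. This determines how small the optimal Hardy weight built from the Green's function can be: (1) it is almost surely positive everywhere, (2) all its moments of order $p>\frac12-d$ have inverse-square scaling, and (3) it is almost surely bounded below by $|x|^{-2-\frac{2d}{2d-1}}$ up to a logarithm. The exponents in (2) and (3) are sharp at large contrast, while at small contrast the weight is $|x|^{-2+o(1)}$. The main step is a quantitative unique continuation estimate whose failure probability is superexponentially small.
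\end{abstract}
\maketitle

\section{Introduction}
A Hardy inequality bounds a Dirichlet energy from below by a weighted $\ell^2$-norm, and the larger the weight, the more useful the inequality. The supersolution construction of Devyver, Fraas and Pinchover \cite{DFP}, carried over to graphs by Keller, Pinchover and Pogorzelski \cite{KPP}, turns the Green's function $G$ into a weight $w_G$ that cannot be increased. Up to constants, $w_G$ is $|\nabla G|^2/G^2$. For recent work on sharp and optimal Hardy inequalities on graphs, see \cite{Al,DKP,HKP}.

Keller and Lemm \cite{KL} asked to what extent the familiar behavior $w_G(x)\asymp|x|^{-2}$ on $\Z^d$ survives for variable coefficients. For i.i.d.\ coefficients they proved the inverse-square upper bound for all moments, and $w_G(x)\leq|x|^{-2+o(1)}$ almost surely. It is the lower bound, however, that yields a concrete inequality. Here they showed, for coefficients generated by Gaussians, that $w_G(x)\geq c|x|^{-2}$ holds at a given distant site with positive probability. This leaves open how often $w_G$ is much smaller, and even whether it vanishes on a large part of the lattice.

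Behind this lies a basic question about random electrical networks: \emph{how regular is the law of a voltage?} If the conductances take only two values, no single one of them can be varied continuously, and it is not evident that $\nabla G(x)$ is free of atoms.

\subsection{Summary of main results}
For every non-constant law of uniformly elliptic i.i.d.\ coefficients and every $d\geq3$, we prove the following.
\begin{itemize}
\item The Green's function, its gradient and the effective resistances have smooth densities (Theorem~\ref{thm:smooth}).
\item The optimal Hardy weight satisfies $\PP(|x|^2w_G(x)\leq t)\leq Ct^{d-1/2}$ for $x\neq0$, and it obeys an almost sure polynomial lower bound on the whole lattice (Theorem~\ref{thm:hardy}).
\end{itemize}
The exponents in the second result cannot be improved. In fact, the almost sure pointwise inverse-square law holds up to $|x|^{o(1)}$ at small contrast, and it fails by an explicit power for a class of laws with large contrast (Theorem~\ref{thm:contrast}).

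That a slowly converging \emph{linear} series of Bernoulli variables can have a smooth law is classical \cite{JW}; see \cite{Ch} for its use in random Schr\"odinger operators. The Green's function is nonlinear in the coefficients, and the influence of an edge on $\nabla G(x)$ is itself random and may vanish. On Galton--Watson trees, the analogous question of absolute continuity of the conductance was posed by Lyons, Pemantle and Peres \cite{LPP}. Quantitative homogenization provides upper bounds and asymptotics for $G$ \cite{MO,DG}, but does not resolve its law at arbitrarily fine scales. Closest in spirit is the work of Bou-Rabee, Cooperman and Dario \cite{BCD}, who combine homogenization with resampling of edges to prove qualitative rigidity results for harmonic functions on percolation clusters. To our knowledge, even absolute continuity in Theorem~\ref{thm:smooth} is new for discrete laws.

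The main difficulty is one of unique continuation. To control a characteristic function at frequency $\tau$, we need many edges on which the field of a given source is at least of order $1/\tau$. Deterministically, unique continuation on the lattice only excludes superexponential decay, and only along thin sets. With $m\asymp\log\tau$, we show that the field stays above $\ee^{-m}$ up to any distance $m^A$, except with probability $\exp(-m^{1+\eps})$ (Theorem~\ref{thm:ucp}). It is the exponent $1+\eps$ that gives smoothness. Unique continuation plays a related role in Anderson--Bernoulli localization \cite{DS,LZ}, and the idea of branching chains in Lemma~\ref{lm:branch} is taken from Li and Zhang \cite{LZ}. The central new estimate is Proposition~\ref{prop:steep}, which bounds the probability of rapid decay at many places at once.

\subsection{Organization of the paper}
\begin{itemize}
\item \textbf{Section \ref{sect:prelim}} fixes the setting and lists the known results that we use.
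\item \textbf{Section \ref{sect:main}} contains the main results.
\item \textbf{Section \ref{sect:general}} collects general estimates for harmonic functions.
\item \textbf{Sections \ref{sect:ucp}, \ref{sect:smooth} and \ref{sect:contrast}} contain the proofs of Theorems \ref{thm:ucp}, \ref{thm:smooth} and \ref{thm:contrast}.
\item \textbf{Section \ref{sect:rellich}} records a consequence for Rellich inequalities.
\end{itemize}

\section{Preliminaries}\label{sect:prelim}
\subsection{Random elliptic operators on $\Z^d$}
Let $d\geq3$ and $\lam\in(0,1)$. Let $\mathbb E^d$ be the set of nearest-neighbor edges and $\bfe_1,\dots,\bfe_d$ the standard basis. For $e=[z,z+\bfe_j]$ put $\nabla u(e)=u(z+\bfe_j)-u(z)$. A coefficient field $a:\mathbb E^d\to[\lam,1]$ defines
$$
Lu(x)=\nabla^*a\nabla u(x)=\sum_{y\sim x}a([x,y])(u(x)-u(y)).
$$
Its Green's function is $G(x,y)$. We write $G(x)=G(x,0)$, $Gf=\sum_yG(\cdot,y)f(y)$ and $(f,u)=\sum_xf(x)u(x)$. \emph{Harmonic} means $Lu=0$, and \emph{classically harmonic} refers to the Laplacian on $\R^d$. Lattice functions are extended to $\R^d$ as constants on unit cells. We write $B_r(y)$ for a closed Euclidean ball and for its set of lattice points.

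\begin{assumption}\label{ass}
The coefficients $a(e)$ are i.i.d.\ with a law $\nu$ on $[\lam,1]$ that is not a point mass.
\end{assumption}

This assumption is in force throughout, and $\av\cdot$ denotes the expectation. Constants $c,C>0$ may change from line to line. They may depend on $d,\lam,\nu$ and on other fixed parameters.

\subsection{Optimal Hardy weights}
By \cite{KPP}, see also \cite[Section 2]{KL}, the function $w_G=2LG^{1/2}/G^{1/2}$ is an optimal weight in the Hardy inequality
$$
2(\varphi,L\varphi)\geq\sum_xw_G(x)\varphi(x)^2,\qquad\varphi\in C_c(\Z^d).
$$
Explicitly,
\begin{equation}\label{eq:wG}
w_G(x)=\frac1{G(x)}\Big(1_0(x)+\sum_{y\sim x}a([x,y])\big(G(x)^{1/2}-G(y)^{1/2}\big)^2\Big).
\end{equation}

\subsection{Background: Elliptic regularity and homogenization}
Uniformly in $a$, one has the Nash--Aronson bounds
\begin{equation}\label{eq:NA}
G(x,y)\asymp(1+|x-y|)^{2-d}.
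\end{equation}
If $u$ is harmonic in $B_r=B_r(y)$ and $t\leq r/2$, then
\begin{equation}\label{eq:DGN}
\begin{gathered}
\max_{B_{r/2}}|u|\leq Cr^{-d}\sum_{B_r}|u|,\qquad \osc_{B_t}u\leq C(t/r)^c\max_{B_r}|u|,\\
\osc_{B_{r/2}}u\leq Cr^{1-d/2}\|\nabla u\|_{\ell^2(B_r)}.
\end{gathered}
\end{equation}
These are the De Giorgi--Nash--Moser estimates on graphs \cite{De}, combined in the last case with the Poincar\'e inequality.

The operator $\Gamma=\nabla G\nabla^*$ on $\ell^2(\mathbb E^d)$ has norm at most $\lam^{-1}$, because $a^{1/2}\Gamma a^{1/2}$ is an orthogonal projection. Let $a'$ be a second coefficient field, let $f\in C_c(\Z^d)$, and put $v=Gf$ and $v'=G'f$. The resolvent identity, the energy estimate and \eqref{eq:NA} give
\begin{equation}\label{eq:res}
\begin{gathered}
v'-v=-G\nabla^*\big((a'-a)\nabla v'\big),\\
\|v'-v\|_\infty+\|\nabla(v'-v)\|_2\leq C\|(a'-a)\nabla v\|_2.
\end{gathered}
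\end{equation}
Since $0\leq a(e)\Gamma(e,e)\leq1$, we also have
\begin{equation}\label{eq:one}
\lam\leq1+(a'-a)(e)\,\Gamma(e,e)\leq\lam^{-1}.
\end{equation}
If $a'$ and $a$ differ only at $e$, then $\nabla v(e)$ is $\nabla v'(e)$ times this number.

From homogenization theory we need the following result. It is the case of \cite[Theorem 2]{DG} in which all edges are open.

\begin{theorem}[Dario--Gu]\label{thm:DG}
There is $c_h>0$ such that $G_h(x)=c_h|x|^{2-d}$ has the following property. For each $\delta>0$ there are $s,C>0$ such that, for all $z\in\Z^d$ and $t\geq1$, with probability at least $1-C\exp(-t^s/C)$,
$$
|G(z,z')-G_h(z-z')|\leq C|z-z'|^{1-d+\delta}\qquad\text{whenever }|z-z'|\geq t.
$$
\end{theorem}

Fix a large constant $t_0$. For $0<\delta\leq1/4$, let $\X_\delta(y)$ be the least integer $t\geq t_0$ such that
\begin{equation}\label{eq:X}
|G(z,z')-G_h(z-z')|\leq|z-z'|^{1-d+\delta}\qquad\text{whenever }|z-z'|^2\geq t+|z-y|.
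\end{equation}
Put $\X=\X_{1/4}\leq\X_\delta$. Theorem~\ref{thm:DG} for $\delta/2$ and a union bound over $z$ give, for new $s,C>0$ depending on $\delta$,
\begin{equation}\label{eq:tail}
\PP(\X_\delta(y)>t)\leq C\exp(-t^s).
\end{equation}

\section{Main results}\label{sect:main}
\subsection{Smooth laws for the Green's function}
We call a nonempty set $\Sigma\subset\Z^d$ \emph{admissible} if it has fewer than $2d$ points or if it is the outer vertex boundary $\partial\Lambda$ of a finite box $\Lambda$. A \emph{unit source} on $\Sigma$ is a real function $f$ supported in $\Sigma$ with $\|f\|_2=1$.

\begin{theorem}[Smooth laws]\label{thm:smooth}
Let $\Sigma$ be admissible. There are $c,C>0$ such that, for every unit source $f$ on $\Sigma$ and every $x\in\Z^d$, both random variables
$$
Y=(1+|x|)^{d-1}\sum_{y\in\Sigma}f(y)G(x+y)\qquad\text{and}\qquad Y=(f,Gf)
$$
satisfy
\begin{equation}\label{eq:fourier}
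\big|\av{\ee^{i\tau Y}}\big|\leq C\exp\big(-(\log\tau)^{1+c}\big),\qquad\tau\geq1.
\end{equation}
Consequently, the vector $(1+|x|)^{d-1}(G(x+y))_{y\in\Sigma}$ and its image under any fixed surjective linear map have $C^\infty$ densities, with derivatives of each order bounded uniformly in $x$. The effective resistance between any two distinct points has a $C^\infty$ density.
\end{theorem}

Theorem~\ref{thm:smooth} is proved in Section~\ref{sect:smooth}. Its last two assertions follow from \eqref{eq:fourier} by Fourier inversion, since the resistance between $y$ and $y'$ is $(1_y-1_{y'},G(1_y-1_{y'}))$. The choice $\Sigma=\{0,\bfe_1,\dots,\bfe_d\}$ covers $\nabla G(x)$. Some restriction on $\Sigma$ is needed: if $\nu$ is discrete, then adding one point of $\Lambda$ to $\partial\Lambda$ makes the joint law singular.

\subsection{Lower bounds on optimal Hardy weights}
Set
$$
\kappa_d=2+\frac{2d}{2d-1}.
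$$

\begin{theorem}[Pointwise lower bounds]\label{thm:hardy}\mbox{}
\begin{enumerate}
\item[(i)] For all $x\in\Z^d$ and $t>0$, we have $\PP\big((1+|x|)^2w_G(x)\leq t\big)\leq Ct^{d-1/2}$.
\item[(ii)] For each $p>\frac12-d$, we have $\av{w_G(x)^p}\asymp(1+|x|)^{-2p}$ on all of $\Z^d$.
\item[(iii)] Almost surely there is $c(a)>0$ such that
$$
w_G(x)\geq\frac{c(a)}{(1+|x|)^{\kappa_d}\log(2+|x|)},\qquad x\in\Z^d.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:wG} and \eqref{eq:NA}, $w_G(0)\asymp1$. For $x\neq0$ define
$$
Z_x=(1+|x|)^{d-1}\big(G(x+y)-G(x+\bfe_1)\big)_{|y|=1,\,y\neq\bfe_1}\in\R^{2d-1}.
$$
Since $G(x)$ is a convex combination of the neighboring values, \eqref{eq:wG} and \eqref{eq:NA} give
\begin{equation}\label{eq:Z}
(1+|x|)^2w_G(x)\asymp|Z_x|^2.
\end{equation}
By Theorem~\ref{thm:smooth} with $\Sigma=\partial\{0\}$, the density of $Z_x$ is bounded uniformly in $x$. This proves (i). Part (i) gives the lower bound in (ii) for $p>0$ and the upper bound for $p<0$. The other two bounds follow by Jensen's inequality from the estimate $\av{w_G(x)^p}\leq C(1+|x|)^{-2p}$ for $p\geq1$, proved in \cite[Section 4.1]{KL}. Finally, (i) shows that $w_G>0$ everywhere almost surely. Now (iii) follows from the Borel--Cantelli lemma with $t=|x|^{2-\kappa_d}/\log|x|$.
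\end{proof}

\subsection{Sharpness and the role of the contrast}
\begin{theorem}[Large and small contrast]\label{thm:contrast}
There are $0<\lam_0<\lam_1<1$, depending only on $d$, with the following properties.
\begin{enumerate}
\item[(i)] Let $\lam\leq\lam_0$, and let $\nu$ have a density that is bounded above and away from zero on $[\lam,1]$. Then $\PP(|x|^2w_G(x)\leq t)\asymp t^{d-1/2}$ for $0<t\leq1$ and large $|x|$. In particular, $\av{w_G(x)^{1/2-d}}=\infty$ for large $|x|$. Moreover,
$$
\liminf_{|x|\to\infty}\frac{\log w_G(x)}{\log|x|}=-\kappa_d\qquad\text{almost surely.}
$$
\item[(ii)] If $\lam\geq\lam_1$, then $w_G(x)=|x|^{-2+o(1)}$ almost surely as $|x|\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not know whether the lower limit in (i) equals $-2$ or $-\kappa_d$ for every law $\nu$. Our proofs use uniform ellipticity and do not cover percolation clusters.
\end{remark}

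\subsection{Quantitative unique continuation}
Theorem~\ref{thm:smooth} rests on the following estimate.

\begin{theorem}[Unique continuation at infinity]\label{thm:ucp}
There is $\eps=\eps(d)>0$ with the following property. Let $\Sigma$ be admissible and $A\geq1$. For all sufficiently large $m$ and every unit source $f$ on $\Sigma$,
$$
\PP\Big(\max_{|z|\geq m^A}|Gf(z)|<\ee^{-m}\Big)\leq\exp(-m^{1+\eps}).
$$
\end{theorem}

\section{General estimates for harmonic functions}\label{sect:general}
The first three lemmas transfer properties of classically harmonic functions to scales above $\X$. Lemma~\ref{lm:flat} is the usual iteration of large-scale regularity theory \cite{AL,AS}. For relatives of Lemma~\ref{lm:three} in periodic homogenization, see \cite{AKS,KZZ}.

\begin{lemma}[Harmonic approximation]\label{lm:approx}
Let $D\geq\X(y)$, $1\leq k\leq D^{1/4}$ and $D/2\leq r\leq4D$. If $u$ is harmonic and $|u|\leq1$ in $B_{r+D/k}(y)$, then there is a classically harmonic function $\bar u$ with $|u-\bar u|\leq Ck^dD^{-1/2}$ on $B_r(y)$.
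\end{lemma}

\begin{proof}
Let $h=D/k$ and $M=C_1kD^{d-2}$ with $C_1$ large. Let $M'$ be the value of $MG_h$ at radius $r+h/2$. By \eqref{eq:X}, the function $\phi=MG(\cdot,y)$ exceeds $M'+1$ on the inner third of the shell $r<|z-y|\leq r+h$, and it is below $M'-1$ on the outer third. Define $w=u+M'$ in $B_r(y)$, $w=\min\{u+M',\phi\}$ on the shell, and $w=\phi$ outside. Then $\mu=Lw$ is nonnegative and supported in $r+h/4\leq|z-y|\leq r+h$. Since $w-\phi$ is finitely supported, $w=G\mu$ and $\mu$ has mass $M$. Take $\bar u=G_h*\mu-M'$. By \eqref{eq:X}, the error on $B_r(y)$ is at most $CMh^{3/2-d}$.
\end{proof}

\begin{lemma}[Flatness]\label{lm:flat}
Let $u$ be harmonic in $B_r(y)$, let $l$ be affine and let $\X(y)\leq t\leq r$. Then
$$
\max_{z\in B_t(y)}|u(z)-u(y)-\nabla l\cdot(z-y)|\leq C\frac tr\max_{B_r(y)}|u-l|+Ct^{1/2}|\nabla l|.
$$
In particular, every edge $e$ at $y$ satisfies
\begin{equation}\label{eq:lip}
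|\nabla u(e)|\leq C\X(y)r^{-1}\osc_{B_r(y)}u.
\end{equation}
\end{lemma}

\begin{proof}
Let $r_j=\theta^jr$ for a small fixed $\theta$. Put $l_0=l$ and $\eta_j=r_j^{-1}\max_{B_{r_j}(y)}|u-l_j|$. While $r_j\geq2t$, approximate $u$ in $B_{r_j/2}(y)$ by Lemma~\ref{lm:approx} with $k=1$, and let $l_{j+1}$ be the first-order Taylor polynomial of $\bar u$ at $y$. Interior estimates for $\bar u-l_j$ give
$$
\eta_{j+1}\leq\tfrac12\eta_j+Cr_j^{-1/2}|\nabla l_j|,\qquad|\nabla l_{j+1}-\nabla l_j|\leq C\eta_j+Cr_j^{-1/2}|\nabla l_j|.
$$
Summing, and using that $t\geq t_0$ is large, we get $\eta_j+|\nabla l_j-\nabla l|\leq C\eta_0+Ct^{-1/2}|\nabla l|$. This is the claim. For \eqref{eq:lip}, take $l=u(y)$ and $t=\X(y)$.
\end{proof}

The next lemma says that fast growth on an inner shell forces fast growth on every outer shell.

\begin{lemma}[Growth dichotomy]\label{lm:three}
Let $D\geq\X(y)$ and $C\leq k\leq D^{1/(10d)}$. Let $u$ be harmonic in $B_{5D}(y)$, and put $\M(r)=\max_{B_r(y)}|u|$. Whenever $D\leq r\leq r'\leq\rho\leq\rho'\leq3D$, at least one of the following holds:
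$$
\text{\rm(a)}\ \ \M(r')\leq k^d\ee^{2k(r'-r)/D}\M(r),\qquad
\text{\rm(b)}\ \ \M(\rho')\geq k^{-d}\ee^{k(\rho'-\rho)/(6D)}\M(\rho).
$$
\end{lemma}

\begin{proof}
For $r_j=D\ee^{j/k}\in[D/2,4D]$, let $M_j=D^{-d/2}\|u\|_{L^2(B_{r_j}(y))}$. By \eqref{eq:DGN},
\begin{equation}\label{eq:MM}
cM_{j-1}\leq\M(r_j)\leq Ck^{d/2}M_{j+1}.
\end{equation}
If $M_{j+2}\geq\ee M_j$ for all $j$ with $\rho\leq r_j$ and $r_{j+2}\leq\rho'$, then \eqref{eq:MM} gives (b). Otherwise, for one such $j$, the nonnegative numbers $q_i=\log(M_{i+1}/M_i)$ satisfy $q_j+q_{j+1}\leq1$.

Suppose that $q_i,q_{i+1}\leq2$. By \eqref{eq:DGN} and Lemma~\ref{lm:approx} with $4k$ in place of $k$, there is a classically harmonic $\bar u$ with
$$
D^{-d/2}\|u-\bar u\|_{L^2(B_{r_{i+1}}(y))}\leq Ck^{3d/2}D^{-1/2}M_i.
$$
Expansion in spherical harmonics shows that $\log\|\bar u\|_{L^2(B_t(y))}$ is convex in $\log t$. Hence $q_{i-1}\leq q_i+Ck^{3d/2}D^{-1/2}$. There are at most $3k$ indices, and $k^{3d/2+1}D^{-1/2}$ is small. By induction, $q_i\leq2$ for all $i\leq j+1$. Now \eqref{eq:MM} gives (a).
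\end{proof}

The last lemma holds for every coefficient field. It expresses that the set on which a harmonic function is not superexponentially small has dimension larger than one.

\begin{lemma}[Branching]\label{lm:branch}
There is $\alpha=\alpha(d)\in(1,2)$ with the following property. Let $u$ be harmonic in $B_r(z_0)$ and let $\mathcal B\subset\Z^d$ be finite. Then there is $z\in B_r(z_0)$ such that
$$
|u(z)|\geq\ee^{-Cr}|u(z_0)|,\qquad|\mathcal B\cap B_t(z)|\leq C(t/r)^\alpha|\mathcal B|\quad\text{for all }t\geq1.
$$
\end{lemma}

\begin{proof}
The equation $Lu(z+\bfe_1)=0$ shows that
\begin{equation}\label{eq:cone}
|u(z+w)|\geq\frac\lam{4d}|u(z)|\quad\text{for some }w\in\{\bfe_1,2\bfe_1\}\cup\{\bfe_1\pm\bfe_j:j\neq1\}.
\end{equation}
Iterating this in each of the $2d$ coordinate directions gives $2d$ chains from $z_0$ with steps of length at most $2$. They lie in the cones $z_0+\{w:\pm w_i\geq|w|_1/2\}$, and each leaves $B_r(z_0)$ within $r+1$ steps. A nonzero vector belongs to at most two of these closed cones. By compactness, there is $c_0>0$ such that a spherical cap of radius $c_0$ meets at most two of them. Since $2d>4$, any $2d$ unit vectors, one from each cone, include three that are $c_0$-separated.

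Let $b$ be a large integer and let $r\geq100b$. For each integer $j$ with $2/c_0\leq j\leq(b-3)/2.1$, pick a point on each chain whose distance from $z_0$ is within $2$ of $2.1jr/b$. Keep three of these points with $c_0$-separated directions. As $3/2.1>1$, this gives at least $b+1$ points when $b=b(d)$ is large. At all of them $|u|\geq\ee^{-Cr}|u(z_0)|$. The balls of radius $r/b$ around them are disjoint, and the doubled balls lie in $B_r(z_0)$. One of the balls contains at most a fraction $1/(b+1)$ of $\mathcal B\cap B_r(z_0)$.

Repeat the construction in that ball until the radius falls below $100b$, and let $z$ be the last center. If the $n$th ball is not the last, it contains $B_{r/b^{n+1}}(z)$ and at most $(b+1)^{-n}|\mathcal B|$ points of $\mathcal B$. The lemma follows with $\alpha=\log(b+1)/\log b$.
\end{proof}

\section{Proof of the unique continuation estimate}\label{sect:ucp}
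Let $v=Gf$, so that $|v|\leq C$. In this section constants may depend on $\Sigma$ and $A$, and $m$ is large. We set
$$
\eps=\frac{\alpha-1}{30},\qquad N=\lceil m^{1+\eps}\rceil,\qquad\ell=m^{\eps/(70d^2)},\qquad\Theta=m^{dA+2}.
$$
For a scale $D\in[m^\eps,m^A]$, let $D'=m^\eps D$ and $g=D^{1-d}$. A lattice point $y$ is \emph{$D$-steep} if $|y|\leq m^{A+1}$, $\dist(y,\Sigma)>5D$ and
$$
\max_{B_{2D}(y)}|v|\geq\ee^{-m},\qquad\max_{B_D(y)}|v|\leq\exp(-m^{1/4})\max_{B_{2D}(y)}|v|.
$$

\begin{proposition}[Steep points are rare]\label{prop:steep}
For each $D\in[m^\eps,m^A]$, the probability that there are $6N$ points which are $D$-steep and $3D'$-separated is at most $\ee^{-2N}$.
\end{proposition}

The idea is the following. Near a steep point, $\nabla v$ takes many different orders of magnitude. Changing one conductance creates a signal of the corresponding magnitude at the center, where $v$ was tiny. We make such changes in increasing order of magnitude. They can then be read off in decreasing order, so the changed configurations have much larger total probability than the original ones. Steps 1 to 4 carry this out for a fixed $D$, and Step 5 deduces Theorem~\ref{thm:ucp}.

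\subsection{Step 1: Regular points}
Given $y$, let $U$ be the set of edges inside $B_{D'}(y)$, and let $E$ be the set of edges inside the shell $D\leq|z-y|\leq4D$. For $\xi$ supported in $B_{4D}(y)$ with $\sum\xi=0$, define
$$
\|\xi\|_y=\sup\big\{|(\xi,u)|:\ u\text{ harmonic in }B_{D'-1}(y),\ \|\nabla u\|_{\ell^2(U)}\leq1\big\}.
$$
This number depends only on $a|_U$. By the Riesz representation theorem there is $h\in\ell^2(U)$ with $\|h\|_2=\|\xi\|_y$ such that $\xi-\nabla^*h$ annihilates all functions harmonic in $B_{D'-1}(y)$. Testing with $G(\cdot,z)$ gives
\begin{equation}\label{eq:sweep}
G\xi=G\nabla^*h\qquad\text{outside }B_{D'-1}(y).
\end{equation}
We use this for the dipoles $\xi_e=\nabla^*1_e$ and for the components of
$$
\zeta=\big(1_{y+\lfloor c_1D\rfloor\bfe_j}-1_y\big)_{j=1}^d.
$$
The Hessian of $G_h$ is invertible away from the origin. We can therefore fix $c_1>0$ so small that all singular values of the Jacobian of $G_h*\zeta$ are of order $g$ on the shell. By \eqref{eq:DGN}, $\|\zeta_j\|_y\leq CD'^{1-d/2}$.

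Let $G^U$ be the Green's function for the coefficients equal to $a$ on $U$ and to $1$ elsewhere, and put $\Phi=G^U\zeta:\Z^d\to\R^d$. If $h$ represents $\zeta_j$, then $G(\zeta_j-\nabla^*h)$ is supported in $B_{D'-1}(y)$, so it equals $G^U(\zeta_j-\nabla^*h)$. Thus $G\zeta_j-\Phi_j=(G-G^U)\nabla^*h$. This function is harmonic in $B_{D'-1}(y)$, and its gradient has norm at most $C\|h\|_2$. Hence
\begin{equation}\label{eq:loc}
|\nabla(G\zeta-\Phi)(e)|\leq CD'^{1-d/2}\|\xi_e\|_y,\qquad e\in E.
\end{equation}

We call $y$ \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] $\|\xi_e\|_y\leq\ell D'^{-d/2}$ and $|\nabla\Phi(e)|\leq\ell g$ for all $e\in E$.
\item[(R2)] $|\Phi(z)-\Phi(z')|\geq\ell g$ if $2D\leq|z-y|\leq3D$ and $\ell^2\leq|z-z'|\leq2\ell^2$.
\item[(R3)] The conclusion of Lemma~\ref{lm:three} holds at $y$ with $k=\ell^{7d}$.
\end{enumerate}
Regularity depends only on $a|_U$. Choose $\delta=\eps/(140d^2A)$, so that $D^\delta\leq\ell^{1/2}$, and suppose that $\X_\delta\leq\ell^{1/2}$ on $B_{5D}(y)$. The first bound in (R1) follows from \eqref{eq:lip} and \eqref{eq:DGN}. The right side of \eqref{eq:loc} is then at most $C\ell m^{-2\eps}g$, and $|G\zeta-G_h*\zeta|\leq C\ell^{1/2}g$ on the shell by \eqref{eq:X}. This gives (R2) and the second bound in (R1). Condition (R3) holds because $\ell^{7d}\leq D^{1/(10d)}$. By \eqref{eq:tail},
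\begin{equation}\label{eq:irregular}
\PP(y\text{ is not regular})\leq\exp(-m^c).
\end{equation}

\subsection{Step 2: Detectable edges on many levels}
For $b\in\Z$, we call $[\Theta^b,\Theta^{b+1})$ the \emph{band} $b$.

\begin{lemma}\label{lm:levels}
Let $y$ be regular and $D$-steep. There is an integer $b(y)\geq-m$ with $|(\zeta,v)|\leq\Theta^{b(y)-3}$, and there are at least $\ell^{6d}$ edges $e\in E$ with $|\nabla\Phi(e)|\geq\ell^{-2d}g$ whose values $|\nabla v(e)|$ lie in distinct bands $b\in[b(y),0]$.
\end{lemma}

\begin{proof}
Let $k=\ell^{7d}$, $\rho_j=2D+jD\ell/k$ and $\mu_j=\max_{B_{\rho_j}(y)}|v|$ for $0\leq j\leq k/\ell$. Steepness excludes alternative (a) in (R3) for $r=D$ and $r'=2D$. So (b) gives $\mu_{j+1}\geq\Theta^{10}\mu_j$. Let $b(y)$ be the least integer with $\Theta^{b(y)-3}\geq2d\mu_0$.

Fix $2\leq j\leq k/\ell-1$. Some edge $[z_0,z_0']$ in $B_{\rho_j}(y)$ has $v(z_0)-v(z_0')\geq c\mu_j/D$. It cannot lie in $B_{\rho_{j-1}}(y)$. Let $W$ consist of $z_0$ and all points reached from $z_0$ by paths along which $v$ increases by at least $\mu_j/\Theta$ in each step. Note that $z_0'\notin W$. If $W\subset B_{\ell^2}(z_0)$, then summing $Lv=0$ over $W$ gives
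$$
0=\sum_{z\in W,\ z'\notin W,\ z\sim z'}a([z,z'])(v(z)-v(z'))\geq\frac{c\mu_j}D-C\ell^{2d}\frac{\mu_j}\Theta>0.
$$
So one of these paths leaves $B_{\ell^2}(z_0)$. Up to its first exit it has at most $C\ell^{2d}$ edges, and it stays between the radii $\rho_0$ and $\rho_{j+1}$. By (R2), one of its edges satisfies $|\nabla\Phi(e)|\geq\ell^{-2d}g$. This edge also satisfies $\mu_j/\Theta\leq|\nabla v(e)|\leq2\mu_{j+1}$. The edges obtained for even $j$ have the required properties.
\end{proof}

\subsection{Step 3: Resampling in one band}
Fix $3D'$-separated points $y_1,\dots,y_N$ and integers $b_1,\dots,b_N$. The objects of Step 1 at $y_i$ are denoted by $U_i,E_i,\zeta^i,\Phi^i$. For a band $b$, let
$$
I_b=\{i:b_i\leq b\},\qquad\mathcal O_b=\{a:|(\zeta^i,v)|\leq\Theta^{b-2}\text{ for all }i\in I_b\}.
$$
A \emph{class} of the band $b$ is a pair $p\in\Z^2$ with
$$
\Theta^{b-1}\leq2^{p_1}\leq\Theta^{b+2},\qquad\ell^{-2d-1}g\leq2^{p_2}\leq\ell^3g.
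$$
Each band has at most $C\log^2m$ classes. For any $p\in\Z^2$, put
$$
E_i(p,r)=\big\{e\in E_i:\ \big|\log_2|\nabla v(e)|-p_1\big|\leq r,\ \big|\log_2|\nabla\Phi^i(e)|-p_2\big|\leq r\big\}.
$$
Let $K=\lceil\log_2(4/\lam)\rceil$. An index $i\in I_b$ is \emph{available} for the class $p$ if (R1) holds at $y_i$ with $\ell^2$ in place of $\ell$, and
\begin{equation}\label{eq:stable}
1\leq|E_i(p,K+1)|\leq C_0|E_i(p,1)|.
\end{equation}
We choose $C_0$ so large that the following holds:
\begin{equation}\label{eq:walk}
\text{if }E_i(p^0,1)\neq\emptyset,\text{ then \eqref{eq:stable} holds for some $p$ with }|p-p^0|_\infty\leq\tfrac12\log_2\ell.
\end{equation}
Indeed, if \eqref{eq:stable} fails, we can move $p$ by at most $K+1$ and multiply $|E_i(p,1)|$ by at least $C_0(2K+3)^{-2}$. As $|E_i|\leq\Theta$, this happens at most $\log\Theta/\log(C_0(2K+3)^{-2})$ times.

Let $n_b(a)$ be the largest number of indices available for a single class of the band $b$. By Assumption~\ref{ass}, there is $c_\nu>0$ with $\nu(\{t':|t'-t|\geq c_\nu\})\geq c_\nu$ for all $t$. Given a small $\eta>0$ and $a\in\mathcal O_b$, we define a random configuration $a'$ with law $P_b(a,\cdot)$ as follows.
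\begin{itemize}
\item Take the lexicographically first class $p$ with $n=n_b(a)$ available indices.
\item Choose uniformly a set $J$ of $q=\lfloor\eta n\rfloor$ of these indices.
\item Independently for $i\in J$, choose $e_i\in E_i(p,1)$ uniformly, and sample $a'(e_i)$ from $\nu$ conditioned on $|a'(e_i)-a(e_i)|\geq c_\nu$. Keep all other coefficients.
\end{itemize}

\begin{lemma}\label{lm:band}
If $\eta$ is a sufficiently small constant, then, as measures,
$$
\int_{\mathcal O_b}\ee^{\eta n_b(a)}P_b(a,\cdot)\,\PP(\mathrm da)\leq m^2\,\PP.
$$
\end{lemma}

\begin{proof}
Consider a possible transition from $a$ to $a'$, and put $s_1=2^{p_1}$, $s_2=2^{p_2}$. Primes on $v$, $\Phi^i$ and $E_i(p,r)$ refer to $a'$. We claim that there is a set $X$ of at most $m^{-\eps}q$ indices such that, for a constant $c_2>0$,
\begin{enumerate}
\item[(i)] $i\in I_b\setminus X$ belongs to $J$ if and only if $|(\zeta^i,v')|\geq c_2s_1s_2$;
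\item[(ii)] each $i\in J\setminus X$ satisfies $e_i\in E_i'(p,K)$ and $|E_i'(p,K)|\leq C|E_i(p,1)|$.
\end{enumerate}

By \eqref{eq:res}, $v'-v=-\sum_{j\in J}\sigma_jG\xi_{e_j}$, where $\sigma_j=(a'-a)(e_j)\nabla v'(e_j)$ and $\sum\sigma_j^2\leq Cqs_1^2$. Let $u_i=-\sum_{j\in J\setminus\{i\}}\sigma_jG\xi_{e_j}$. Let $h_j\in\ell^2(U_j)$ represent $\sigma_j\xi_{e_j}$ as in \eqref{eq:sweep}, with $h_j=0$ for $j\notin J$. On $U_i$ we have $\nabla u_i=\Gamma h_i-\Gamma\sum_jh_j$. The sets $U_i$ are disjoint and $\Gamma$ is bounded, so
$$
\sum_i\|\nabla u_i\|_{\ell^2(U_i)}^2\leq C\sum_j\|h_j\|_2^2\leq Cqs_1^2\ell^4D'^{-d}.
$$
Hence, outside a set $X$ of the stated size, $\|\nabla u_i\|_{\ell^2(U_i)}\leq Cm^{\eps/2}\ell^2D'^{-d/2}s_1=o(s_1)$ as $m\to\infty$. Since $u_i$ is harmonic in $B_{D'}(y_i)$, these indices also satisfy
$$
|(\zeta^i,u_i)|\leq Cm^{\eps/2}\ell^2D'^{1-d}s_1\leq m^{-\eps}gs_1=o(s_1s_2).
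$$
Moreover, $|(\zeta^i,v)|\leq s_1/\Theta=o(s_1s_2)$ for $i\in I_b$. This proves (i) for $i\notin J$.

Now let $i\in J\setminus X$, so that $v'=v+u_i-\sigma_iG\xi_{e_i}$. Taking the gradient at $e_i$ and using \eqref{eq:one}, we find $|\nabla v'(e_i)|/|\nabla v(e_i)|\in[\lam/2,2/\lam]$. Thus $|\sigma_i|\asymp s_1$. By \eqref{eq:loc},
$$
(\zeta^i,v')=-\sigma_i\nabla G\zeta^i(e_i)+o(s_1s_2)=-\sigma_i\nabla\Phi^i(e_i)+o(s_1s_2),
$$
which completes (i). The function $\Phi^i$ is affected only by the change at $e_i$. So \eqref{eq:one} gives $e_i\in E_i'(p,K)$. Also, $\nabla v$ and $\nabla\Phi^i$ change in $\ell^2(U_i)$ by at most $Cs_1$ and $Cs_2$, respectively. Hence all but $C$ edges of $E_i'(p,K)$ belong to $E_i(p,K+1)$, and (ii) follows from \eqref{eq:stable}.

We now count preimages. Restrict the integral to those $a$ with given values of $p$ and $n$. Exchanging the old and new values on the edges $e_i$ preserves $\PP\otimes\nu^{\otimes J}$. So the restricted measure has a density with respect to $\PP$ which, at $a'$, is at most
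\begin{equation}\label{eq:density}
\ee^{\eta n}\binom nq^{-1}c_\nu^{-q}\sum_{J,(e_i)}\ \max_a\prod_{i\in J}|E_i(p,1)|^{-1}.
\end{equation}
The maximum is over those $a$ from which $a'$ can be reached with these choices, and it is zero if there is none. To each nonzero term assign the set $X$ of a maximizing $a$. There are at most $(m^C)^{m^{-\eps}q}\leq2^q$ possibilities for $X$, $J\cap X$ and $(e_i)_{i\in J\cap X}$. Given these, $a'$ determines $J$ by (i). By (ii), the sum over each remaining $e_i$ contributes at most $C$. Since $\binom nq\geq\eta^{-q}$, the quantity \eqref{eq:density} is at most $\ee^{\eta n}(C\eta)^q\leq\ee$ for small $\eta$. Finally, there are at most $CN\log^2m$ pairs $(p,n)$.
\end{proof}

\subsection{Step 4: Proof of Proposition \ref{prop:steep}}
Regularity at $3D'$-separated points is independent. By \eqref{eq:irregular}, the probability that $B_{m^{A+1}}(0)$ contains $N$ such points which are not regular is at most $(m^C\exp(-m^c))^N\leq\ee^{-3N}$.

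It remains to treat $5N$ separated points which are steep and regular. At each of them, a fifth of the edges from Lemma~\ref{lm:levels} have their bands in one residue class modulo $5$. At least $N$ of the points share this residue. We fix the residue, the points $y_1,\dots,y_N$ and the integers $b_i=b(y_i)$. There are at most $m^{CN}$ choices. Let $\mathcal E$ be the event that the chosen data occur, and call the selected edges \emph{marked}.

Start from $a\in\mathcal E$ and apply the kernels $P_b$ in increasing order, for all $b\in[-m,0]$ with the chosen residue. By \eqref{eq:res}, step $b$ changes $v$ by at most $C\sqrt N\Theta^{b+2}$ in the maximum norm. So the total change before step $b$ is $o(\Theta^{b-2})$. In particular, the current configuration lies in $\mathcal O_b$, and the procedure is well defined.

We claim that each index $i$ is available, for some class, in at least $\ell$ steps. Suppose not. Then $a|_{U_i}$ is changed fewer than $\ell$ times, each time on one edge of $E_i$. By \eqref{eq:res} and (R1), $\nabla\Phi^i$ always stays within $C\ell^{3/2}g$ of its initial value in $\ell^2$. Similarly, let $u'$ be harmonic in $B_{D'-1}(y_i)$ for the current coefficients, with $\|\nabla u'\|_{\ell^2(U_i)}\leq1$. Let $u$ be harmonic for the initial coefficients, with the same boundary values. The energy estimate and (R1) give $\|\nabla u\|_{\ell^2(U_i)}\leq C$ and $\|\nabla(u'-u)\|_{\ell^2(U_i)}\leq C\ell^{3/2}D'^{-d/2}$. So (R1) holds throughout with $\ell^2$ in place of $\ell$.

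At any one time, $|\nabla\Phi^i|<\ell^{-2d}g/2$ on at most $C\ell^{4d+3}$ marked edges. Over the whole procedure, this affects at most $C\ell^{4d+4}$ of the at least $\ell^{6d}/5$ marked edges. Let $e$ be one of the others, with band $b$. Just before step $b$ we still have $\Theta^b/2\leq|\nabla v(e)|\leq2\Theta^{b+1}$. By \eqref{eq:walk}, $i$ is available in step $b$. This gives more than $\ell$ such steps, a contradiction. The claim follows.

Along every trajectory from $\mathcal E$ we therefore have $\sum_bn_b\geq cN\ell/\log^2m$. Iterating Lemma~\ref{lm:band} over at most $m$ steps and comparing total masses gives
$$
\PP(\mathcal E)\exp\big(c\eta N\ell/\log^2m\big)\leq m^{2m}.
$$
Since $\ell$ is a positive power of $m$, the sum of $\PP(\mathcal E)$ over all data is at most $\ee^{-3N}$. This proves Proposition~\ref{prop:steep}.\qed

\subsection{Step 5: Escape along a ray}
\begin{proof}[Proof of Theorem \ref{thm:ucp}]
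Let $\Lambda'$ be the smallest box containing $\Sigma$. We first show that, uniformly in $a$ and $f$, there is $z_*\in B_C(0)\setminus\Lambda'$ with $|v(z_*)|\geq c$. Otherwise a pointwise limit produces $a$, a unit source $f$ and a finitely supported $v\neq0$ with $Lv=f$. If $z$ maximizes $\pm z_j$ on the support of $v$, then $Lv(z\pm\bfe_j)\neq0$. This gives $2d$ distinct points of $\Sigma$, so $\Sigma=\partial\Lambda$ for a box $\Lambda$. It also shows that $v$ is supported in $\Lambda$. But then $(v,Lv)=0$, which is absurd.

By symmetry, assume that the first coordinate of $z_*$ exceeds those of $\Sigma$. Let $r=\beta m$ for a small constant $\beta$. Iterating \eqref{eq:cone} leads to a point $z_0$ with first coordinate at least $4r$, with $|z_0|\leq Cr$ and with $|v(z_0)|\geq\ee^{-Cr}$.

For each dyadic $D\in[m^\eps,m^A]$, let $\mathcal B_D$ be a maximal $3D'$-separated set of $D$-steep points. By Proposition~\ref{prop:steep}, outside an event of probability $\exp(-m^{1+\eps})$, all these sets have fewer than $6N$ points. Assume this, and let $D_0$ be the smallest of the scales. Apply Lemma~\ref{lm:branch} in $B_r(z_0)$ with $\mathcal B=\mathcal B_{D_0}$. For small $\beta$, the resulting point $z$ satisfies $|v(z)|\geq\ee^{-m/2}$.

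Consider the segment $z+t\omega$, $0\leq t\leq4m^A$, where $\omega$ is a uniformly random unit vector with $\omega_1\geq1/2$. Assign the scale $D_0$ to $t\leq2D_0m^{2/3}$, and the scale $D>D_0$ to $Dm^{2/3}<t\leq2Dm^{2/3}$. The probability that the part of scale $D_0$ comes within $4D_0'$ of $\mathcal B_{D_0}$ is at most
$$
C\sum_{j\geq0}4^{-j}\big|\mathcal B_{D_0}\cap B_{2^jD_0'}(z)\big|\leq CN(D_0'/r)^\alpha\leq Cm^{1+5\eps-\alpha}.
$$
For $D>D_0$, the corresponding probability is at most $CN(m^{\eps-2/3})^2$. The sum over all scales tends to zero. So we can fix a direction for which no lattice point within distance $d$ of the segment is steep at the assigned scale.

Choose such lattice points $y_0=z,y_1,\dots$ along the whole segment, with scales $D_0\leq D_1\leq\dots$, so that $B_{D_j}(y_j)\subset B_{2D_{j+1}}(y_{j+1})$. It suffices to use $Cm^{2/3}\log m$ points. All of them satisfy the two conditions on the position in the definition of steepness. By induction,
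$$
\max_{B_{D_j}(y_j)}|v|\geq\exp(-m/2-jm^{1/4})\geq\ee^{-m}.
$$
The last ball lies outside $B_{m^A}(0)$. This proves Theorem~\ref{thm:ucp}.
\end{proof}

\section{Proof of the smoothness of the laws}\label{sect:smooth}
We prove \eqref{eq:fourier} for $\tau=\ee^{3m}$ with $m$ large. Let $v=Gf$ and $\Psi(R)=\max_{|z|\geq R}|v(z)|$. After a translation, $\tau Y=\tau'(f,\psi)$ in one of the following two cases:
\begin{enumerate}
\item[(1)] $\psi=G(\cdot,o)$ with $o=-x$, and $\tau'=\tau(1+|o|)^{d-1}$;
\item[(2)] $\psi=v$ and $\tau'=\tau$. In this case we put $o=0$.
\end{enumerate}
The expected sizes of $\nabla v$ and $\nabla\psi$ at distance $R$ are
$$
t_1(R)=\Psi(R)/R,\qquad t_2(R)=\begin{cases}(R+|o|)^{1-d}&\text{in case (1)},\\ t_1(R)&\text{in case (2)}.\end{cases}
$$
We will choose large exponents $A_0$, $A_1$ and $A$, in this order. We write $F\preceq F'$ if $F\leq m^CF'$ with $C$ independent of these exponents and of $m,f,o$.

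By Theorem~\ref{thm:ucp} and \eqref{eq:tail}, there is an event $\mathcal G$ of probability at least $1-2\exp(-m^{1+\eps})$ on which
$$
\Psi(m^A)\geq\ee^{-m},\qquad\X(y)\preceq1\quad\text{for all }|y|\leq2\tau^2.
$$
In Steps 1 and 2 we fix $a\in\mathcal G$.

\subsection{Step 1: The scale that matches the frequency}
The function $I(R)=\tau't_1(R)t_2(R)$ is nonincreasing and left-continuous. It satisfies $I(m^A)\geq1$ and $I(\tau)\leq C/\tau$. Let $R\in[m^A,\tau]$ be maximal with $I(R)\geq m^{-A_0}$. From now on $\Psi,t_1,t_2$ denote the values at this $R$. Note that $\Psi\geq\ee^{-4m}$.

By the maximum principle, $|v(z_0)|=\Psi$ for some $z_0$ with $R\leq|z_0|\leq R+1$. Let $y$ be a lattice point nearest to $\frac65z_0$. Apply Lemma~\ref{lm:three} with
$$
D=R/10,\quad k=m^2,\quad r'=\rho=|y-z_0|,\quad r=r'-2R/m^2,\quad\rho'=3D.
$$
Alternative (b) is impossible, because $|v|\leq C$ and $\Psi\geq\ee^{-4m}$. So (a) gives a point $z_1$ with
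$$
(1+m^{-2})R\leq|z_1|\leq2R,\qquad|v(z_1)|\succeq\Psi.
$$
Hence $I(R)\preceq I(R+1)$, and the maximality of $R$ yields
\begin{equation}\label{eq:match}
m^{-A_0}\leq\tau't_1t_2\preceq m^{-A_0}.
\end{equation}

\subsection{Step 2: Many influential edges}
Take a line through $z_1$ and $o$, and on it a half-line from $z_1$ along which $|z|\geq|z_1|$. The maximum principle and \eqref{eq:NA} give $|v(z)|\leq C\Psi(R/|z|)^{d-2}$. So $|v|\leq|v(z_1)|/2$ beyond an initial segment of length $\preceq R$.

By \eqref{eq:DGN}, there is $\varrho\succeq R$ with $\varrho\leq R/(10^3m^2)$ such that $v$ oscillates by at most $|v(z_1)|/4$ on each ball of radius $200\varrho$ centered on the half-line. Cut the initial segment into pieces of length $\varrho$. Those that meet $B_{100\varrho}(o)$ account together for a change of $v$ of at most $|v(z_1)|/4$. So $v$ changes by $\succeq\Psi$ across some piece $S$ that avoids this ball. Let $z$ be a lattice point nearest to the midpoint of $S$, and put $B=B_{20\varrho}(z)$. For a constant $C_2$ independent of $A_0,A_1,A$,
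\begin{equation}\label{eq:position}
B\subset\{(1+m^{-2}/2)R\leq|\cdot|\leq m^{C_2}R\},\qquad\dist(B,o)\geq m^{-C_2}|o|.
\end{equation}
We claim that
\begin{equation}\label{eq:overlap}
\sum_{e\subset B}|\nabla v(e)\nabla\psi(e)|\succeq R^dt_1t_2.
\end{equation}
In case (2), this follows from the last bound in \eqref{eq:DGN}. In case (1), let $n=|z-o|$ and define
$$
u_1=\frac v\Psi,\qquad u_2=\frac{\psi-\psi(z)}{\varrho\,n^{1-d}},\qquad\bar u_2=\frac{G_h(\cdot-o)-G_h(z-o)}{\varrho\,n^{1-d}}.
$$
Then $|u_2-\bar u_2|\leq C\varrho^{-1/3}$ on $B$. If $20\varrho\geq n^{3/4}$, this is immediate from \eqref{eq:X}. Otherwise it follows from Lemma~\ref{lm:flat} with $r=n^{3/4}$, where $l$ is the first-order Taylor polynomial of $G_h(\cdot-o)$ at $z$.

Let $\bar u_1$ approximate $u_1$ on $B_{10\varrho}(z)$ as in Lemma~\ref{lm:approx}. On $S$, the vector $\nabla\bar u_2$ is parallel to $S$ and has length of order $1/\varrho$. So, for large $A$, the function $\Delta(\bar u_1\bar u_2)=2\nabla\bar u_1\cdot\nabla\bar u_2$ has size $\succeq\varrho^{-2}$ at some point of $S$. By interior estimates, it keeps its sign and this size on a ball of radius $\succeq\varrho$. Integrating against the Laplacian of a bump function on that ball, we get
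\begin{equation}\label{eq:notharm}
\varrho^{-d}\int_{B_{4\varrho}(z)}|\bar u_1\bar u_2-\bar u|\succeq1\qquad\text{for every classically harmonic }\bar u.
\end{equation}

On the other hand, let $\gamma=\varrho^{2-d}\sum_{e\subset B}|\nabla u_1(e)\nabla u_2(e)|$. In $B$ we have $L(u_1u_2)(y)=-\sum_{e\ni y}a(e)\nabla u_1(e)\nabla u_2(e)$. The function
$$
u=u_1u_2-G\big(1_{B_{18\varrho}(z)}L(u_1u_2)\big)
$$
is harmonic in $B_{18\varrho}(z)$. By \eqref{eq:NA}, the mean of $|u-u_1u_2|$ over $B$ is at most $C\gamma$. If $\gamma\leq1$, then $u$ is bounded on $B_{9\varrho}(z)$ by \eqref{eq:DGN}, and Lemma~\ref{lm:approx} applies to it. Now \eqref{eq:notharm} gives $\gamma+\varrho^{-1/3}\succeq1$. For large $A$ we conclude that $\gamma\succeq1$, which implies \eqref{eq:overlap}.

Let $\rho_0=\lceil(1+m^{-2}/4)R\rceil$, and let $|e|$ denote the distance of an edge from the origin. By \eqref{eq:lip} and \eqref{eq:NA},
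\begin{equation}\label{eq:upper}
|\nabla v(e)|\preceq t_1,\quad|\nabla\psi(e)|\preceq t_2\qquad\text{if }\rho_0\leq|e|\leq2\tau^2\text{ and }\dist(e,o)\geq m^{-C_2}|o|.
\end{equation}
Together with \eqref{eq:position} and \eqref{eq:overlap}, this shows that $\succeq R^d$ edges of $B$ satisfy $|\nabla v(e)|\succeq t_1$ and $|\nabla\psi(e)|\succeq t_2$. We call them \emph{influential}.

\subsection{Step 3: Selecting edges without revealing them}
Cover $\{m^A\leq|z|\leq\tau^2\}$ by disjoint dyadic cubes whose side is comparable to $m^{-A_1}$ times their distance from the origin. There are at most $Cm^{dA_1+1}$ cubes. In each, choose an edge uniformly among those at distance at least $m^{A/2}$ from its boundary. The choices are independent of each other and of $a$. Let $T$ consist of the chosen edges with $\dist(e,o)\geq m^{-C_2}|o|$.

For an integer $\rho\geq0$, let $T_\rho=\{e\in T:|e|\geq\rho\}$. Let $a^\rho$ equal $1$ on $T_\rho$ and $a$ elsewhere. Let $V,W\in\R^{T_\rho}$ be the values of $\nabla v$ and $\nabla\psi$ on $T_\rho$, computed for $a^\rho$. We say that $\rho$ \emph{succeeds} if
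$$
\tau'\|V\|_\infty\|W\|_\infty\leq\frac1m,\qquad\sum_{e\in T_\rho}(\tau'V_eW_e)^2\geq m^2.
$$
Let $\rho_*$ be the least successful integer, with $\rho_*=\infty$ if there is none. The sets $T_\rho$ decrease in $\rho$. Hence the event $\{\rho_*=\rho\}$ depends only on $T$ and on the coefficients outside $T_\rho$.

Restrict the matrix $\Gamma$ of $a^\rho$ to $T_\rho$, and split it into its diagonal part $\Gamma_0$ and its off-diagonal part $\Gamma_1$. By \eqref{eq:NA}, the entries of $\Gamma_1$ are $O(m^{-A/2})$. Let $\beta$ be the diagonal matrix with entries $a(e)-1$. By \eqref{eq:res}, on $T_\rho$,
\begin{equation}\label{eq:VW}
V=(1+\Gamma_0\beta+\Gamma_1\beta)\nabla v,\qquad W=(1+\Gamma_0\beta+\Gamma_1\beta)\nabla\psi.
\end{equation}
The diagonal entries of $1+\Gamma_0\beta$ lie in $[\lam,1]$.

Let $a\in\mathcal G$ and $\rho=\rho_0$. For large $A$, \eqref{eq:upper} and \eqref{eq:VW} give $\|V\|_\infty\preceq t_1$ and $\|W\|_\infty\preceq t_2$. They also give $|V_eW_e|\succeq t_1t_2$ for the influential edges in $T$. By \eqref{eq:match}, the first condition for success holds if $A_0$ is large.

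For large $A$, the boundary layers of the cubes contain at most half of the influential edges. Each of the others is chosen with probability $\succeq m^{dA_1}R^{-d}$. So the number of influential edges in $T_{\rho_0}$ is a sum of independent indicators with mean $\succeq m^{dA_1}$. If $A_1$ is large compared with $A_0$, then \eqref{eq:match} and the Chernoff bound show that the second condition fails with probability at most $\ee^{-m^2}$. Thus
\begin{equation}\label{eq:fail}
\PP(\rho_*=\infty)\leq3\exp(-m^{1+\eps}).
\end{equation}

\subsection{Step 4: The conditional characteristic function}
Condition on $T$ and on the coefficients outside $T_\rho$, and suppose that $\rho_*=\rho$. The variables
$$
s_e=\frac{a(e)-1}{1+\Gamma_0(e,e)(a(e)-1)},\qquad e\in T_\rho,
$$
are independent and bounded by $\lam^{-1}$. Each has at least the variance of $\nu$, because $\partial s_e/\partial a(e)\geq1$. Write $s$ for the corresponding diagonal matrix, and put $\theta_e=\tau'V_eW_e$. By \eqref{eq:res} and \eqref{eq:VW}, up to an additive constant,
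$$
\tau'(f,\psi)=-\tau'V\cdot s(1+\Gamma_1s)^{-1}W=-\sum_e\theta_es_e+H(s),
$$
where $H(s)=\tau'V\cdot s\Gamma_1s(1+\Gamma_1s)^{-1}W$.

For large $A$, the function $H$ is holomorphic on the polydisc $|s_e|\leq m^{A/8}$, and there $|H|\leq C|T|^2m^{-A/4}\leq1$. By Cauchy's estimates, a Taylor coefficient of $\ee^{iH}$ of total degree $j$ is at most $\ee\,m^{-Aj/8}$ in modulus. We expand $\ee^{iH}$ and use independence. The modulus of the conditional expectation of $\ee^{i\tau Y}$ is then at most
$$
\ee\prod_{e\in T_\rho}\Big(\big|\av{\ee^{-i\theta_es_e}}\big|+\sum_{j\geq1}(\lam m^{A/8})^{-j}\Big)
\leq\ee\prod_{e\in T_\rho}\big(1-c\theta_e^2+Cm^{-A/8}\big)\leq C\ee^{-cm^2}.
$$
Summing over the disjoint events $\{\rho_*=\rho\}$ and adding \eqref{eq:fail}, we obtain $|\av{\ee^{i\tau Y}}|\leq C\exp(-m^{1+\eps})$. This proves Theorem~\ref{thm:smooth}.\qed

\section{Large and small contrast}\label{sect:contrast}
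\subsection{Proof of Theorem \ref{thm:contrast} (i)}
We build a balanced Wheatstone bridge around $x$. It uses two interlocked conductors; see \cite{BMN} for a related three-dimensional construction. We use coordinates centered at $x$. Constants in $O(\cdot)$ depend only on $d$.

\subsubsection*{The bridge}
Let $Q=[-4,4]^d$. Let $\psi_0$ be the Green's function, with the same pole as $G$, of the network with $Q$ removed. Put $\omega=\osc_{\partial Q}\psi_0$. Energy estimates in the two networks show that $\omega\asymp\osc_{\partial Q}G$. By the maximum principle and Theorem~\ref{thm:hardy} (i) on one side, and by \eqref{eq:lip} and \eqref{eq:tail} on the other, the variables $\log(|x|^{d-1}\omega)$ are tight. Hence the following event has probability at least $c$:
\begin{equation}\label{eq:ext}
C^{-1}\leq|x|^{d-1}\omega\leq C,\qquad a\geq\tfrac12\text{ on the edges inside }[-5,5]^d\setminus Q.
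\end{equation}
It does not depend on the edges that meet $Q$.

With indices taken modulo $d$, let
$$
W^+=\Big\{z\in[-3,3]^d:\sum_jz_j\geq1,\ |z|>1\Big\}\cup\{\bfe_{j+1}-\bfe_j:1\leq j\leq d\},\quad W^-=-W^+.
$$
These sets are connected, and they are disjoint because $d\geq3$. Every unit vector $y$ has neighbors $y^+\in W^+$ and $y^-\in W^-$, which we fix.

Choose two points of $\partial Q$ that have different neighbors in $Q$ and at which $\psi_0$ differs by at least $\omega/2$. The surface $Q\setminus[-3,3]^d$ is $2$-connected. By Menger's theorem, the two points can be joined through it to $4\bfe_1$ and $-4\bfe_1$ by disjoint paths, in some order. Call the points $P^+$ and $P^-$ accordingly, and add to $W^\pm$ the vertices of the corresponding path in $Q$. We impose the following on the edges that meet $Q$.
\begin{itemize}
\item The edges inside $W^+\cup\{P^+\}$ and inside $W^-\cup\{P^-\}$ have $a\geq1/2$.
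\item The $2d-1$ \emph{tunable} edges $[y,y^+]$, $y\neq\bfe_1$, have $a\in[\sqrt\lam/8,16\sqrt\lam]$. The other edges $[y,y^\pm]$ have $a\in[\sqrt\lam,2\sqrt\lam]$.
\item All remaining edges are \emph{weak}, meaning that $a\leq2\lam$.
\end{itemize}

Extend $\psi_0$ by $\psi_0(P^-)$ on $W^-$ and by $\psi_0(P^+)$ on the rest of $Q$. The energy estimate gives $\sum_ea|\nabla(G-\psi_0)|^2=O(\lam^{1/2}\omega^2)$. So $G-\psi_0$ oscillates by $O(\lam^{1/4}\omega)$ on $\partial Q\cup W^+\cup W^-$, and the current of $G$ through a weak edge is $O(\lam^{3/4}\omega)$. The equation $LG(y)=0$ now gives
\begin{equation}\label{eq:bridge}
G(y)=G(P^-)+\vartheta_y\big(\psi_0(P^+)-\psi_0(P^-)\big)+O(\lam^{1/4}\omega),
\end{equation}
where $\vartheta_y=a([y,y^+])/(a([y,y^+])+a([y,y^-]))$.

We have $\vartheta_{\bfe_1}\in[\frac13,\frac23]$. For $y\neq\bfe_1$, the number $\vartheta_y$ is at most $\frac19$ at one end of the tunable range and at least $\frac89$ at the other. For small $\lam$, the Poincar\'e--Miranda theorem gives values of the tunable conductances for which $Z_x=0$. By \eqref{eq:res} and \eqref{eq:ext}, $Z_x$ is uniformly Lipschitz in these conductances. Let $\mathcal E_x(t)$ be the event that \eqref{eq:ext} holds, the bridge is present and $|Z_x|\leq t$. Then
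\begin{equation}\label{eq:first}
\PP(\mathcal E_x(t))\geq ct^{2d-1},\qquad0<t\leq1.
\end{equation}
With \eqref{eq:Z} and Theorem~\ref{thm:hardy} (i), this proves the first assertion.

\subsubsection*{Two bridges}
Let $R\leq|x|,|x'|\leq2R$ and $|x-x'|\geq C_3$, with $C_3$ large. We claim that
\begin{equation}\label{eq:second}
\PP(\mathcal E_x(t)\cap\mathcal E_{x'}(t))\leq Ct^{2(2d-1)}.
\end{equation}
Let $a,a'$ lie in this event and differ only on the tunable edges of the two bridges. Then $G-G'=G'\nabla^*h$ with $h=(a'-a)\nabla G$. By \eqref{eq:bridge}, $|h|\asymp R^{1-d}|a'-a|$. We may assume that $h_*=\|h\|_\infty$ is attained at the bridge around $x$.

Let $u$ be the part of $G'\nabla^*h$ that comes from this bridge. Its energy is $O(\lam^{-1/2}h_*^2)$. Arguing as for \eqref{eq:bridge}, we obtain
$$
\big(a'([y,y^+])+a'([y,y^-])\big)\big(u(y)-u(P^+)\big)=\pm h([y,y^+])+O(\lam^{1/4}h_*).
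$$
The first term on the right vanishes for $y=\bfe_1$. Hence $\max_y|u(y)-u(\bfe_1)|\geq ch_*$. By \eqref{eq:NA}, the other bridge contributes at most $Ch_*/C_3$. Since $|Z_x|\leq t$ for both configurations, we get $h_*\leq CtR^{1-d}$, that is, $|a'-a|\leq Ct$. As $\nu$ has a bounded density, \eqref{eq:second} follows.

Take $t=R^{-d/(2d-1)}$, and apply the second moment method to a $C_3$-separated set of order $R^d$ sites in the shell. By \eqref{eq:first} and \eqref{eq:second}, one of the events $\mathcal E_x(t)$ occurs with probability at least $c$. Therefore
$$
\Xi=\liminf_{|x|\to\infty}|x|^{d/(2d-1)}|Z_x|
$$
is finite with positive probability.

\subsubsection*{A zero-one law}
Almost surely, $\X(0)<\infty$ and $\X(y)\leq|y|^{1/20}$ for large $|y|$. Changing finitely many coefficients adds to $G(\cdot)$ a function $G\xi$, where $\xi$ is finitely supported and has sum zero. By \eqref{eq:X}, $|G\xi(z)|\leq C_\xi|z|^{5/4-d}$ for large $|z|$. By \eqref{eq:lip}, $Z_x$ then changes by at most $C_\xi|x|^{-7/10}$. Since $d/(2d-1)\leq3/5$, the value of $\Xi$ is unchanged. Kolmogorov's zero-one law gives $\Xi<\infty$ almost surely. With \eqref{eq:Z} and Theorem~\ref{thm:hardy} (iii), this proves part (i).\qed

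\subsection{Proof of Theorem \ref{thm:contrast} (ii)}
The upper bound is proved in \cite[Section 4.1]{KL}. Let $\lam\geq1/2$, so that the constants in \eqref{eq:DGN} depend only on $d$. Suppose that $u$ is harmonic in $B_r=B_r(x)$ and that, for an affine $l$ and some $\eta\leq1$,
\begin{equation}\label{eq:near}
\max_{B_r}|u-l|\leq\eta r|\nabla l|.
\end{equation}
Let $\bar u$ be harmonic for the free lattice Laplacian in $B_{r/2}$, with the boundary values of $u$. The energy, Caccioppoli and Poincar\'e inequalities bound the root mean square of $u-\bar u$ by $C(1-\lam)r|\nabla l|$. By H\"older continuity, $|u-\bar u|\leq C(1-\lam)^cr|\nabla l|$ on $B_{r/4}$. The classical estimates for differences of $\bar u-l$ then give an affine $l'$ such that, for $1/r\leq\theta\leq1/8$,
$$
|\nabla l'-\nabla l|\leq C\eta|\nabla l|,\qquad\max_{B_{\theta r}}|u-l'|\leq C\big(\theta^2\eta+(1-\lam)^c\big)r|\nabla l|.
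$$
Choose $\theta$, then $\eta\leq\theta/(4d)$, and then $1-\lam_1$ small. For $\lam\geq\lam_1$, condition \eqref{eq:near} passes from $r$ to $\theta r$, with $|\nabla l'|\geq|\nabla l|/2$. Iterating down to a radius in $[1,1/\theta]$ gives
$$
\max_{y\sim x}|u(y)-u(x)|\geq cr^{-C}|\nabla l|.
$$
Now fix $\delta\in(0,1/4]$. By \eqref{eq:X}, almost surely and for all large $|x|$, the function $u=G$ satisfies \eqref{eq:near} with $r=|x|^{2\delta}$ and $l$ the first-order Taylor polynomial of $G_h$ at $x$. Hence $w_G(x)\geq c|x|^{-2-C\delta}$ for large $|x|$, with $C$ depending only on $d$. Letting $\delta\to0$ along a sequence proves part (ii).\qed

\section{Application to Rellich inequalities}\label{sect:rellich}
By \cite{KPP2}, in the form given in \cite[Section 9]{KL}, for each $\gamma\in(0,1)$ there is $c>0$ such that
\begin{equation}\label{eq:rellich}
\sum_{x:\,\varphi(x)\neq0}\frac{G(x)^\gamma}{w_G(x)}|L\varphi(x)|^2\geq c\sum_xG(x)^\gamma w_G(x)\varphi(x)^2
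\end{equation}
for all finitely supported $\varphi$ that vanish on the zero set of $w_G$. The weight on the left involves $1/w_G$, and in \cite{KL} it is bounded at each site with positive probability. Theorem~\ref{thm:hardy} and \eqref{eq:NA} immediately give more.

\begin{corollary}[Rellich inequality on the whole lattice]
Almost surely, \eqref{eq:rellich} holds for all $\varphi\in C_c(\Z^d)$. If $d\geq5$ and $\gamma=\frac2{d-2}$, then for $0<p<d-\frac12$ and all $x\in\Z^d$,
$$
\av{\big(G(x)^\gamma/w_G(x)\big)^p}\leq C,\qquad\av{\big(G(x)^\gamma w_G(x)\big)^{-p}}^{-1/p}\geq c(1+|x|)^{-4}.
$$
\end{corollary}

By Theorem~\ref{thm:contrast} (i), this range of $p$ cannot be enlarged in general.

\end{document}
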